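\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{{\rm M}}
\newcommand{\T}{{\rm T}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\MCP}{{\sf MCP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Measure contraction in step two]{Measure contraction on sub-Finsler
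manifolds of step two and on their Finsler approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the smooth sub-Finsler manifolds of step two that satisfy a
measure contraction property. The necessary and sufficient condition is an
observability inequality along normal extremals. We deduce that a compact
structure of step two has a measure contraction property exactly when its
Finsler (or Riemannian) approximations satisfy $\MCP(0,N)$ with one and the
same $N$. This settles a problem of Rifford in step two. We also show that
every Carnot group of step two with a real-analytic, strongly convex norm
satisfies some $\MCP(0,N)$, whereas this is false for smooth, strongly convex
norms. The rank of the structures is allowed to vary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\paragraph{\it General overview}\ \
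The measure contraction property $\MCP(K,N)$ of Ohta and Sturm
\cite{Ohta,Sturm} is a synthetic curvature bound. For $K=0$ it requires that a
set keeps at least the fraction $t^N$ of its measure when it is contracted by a
factor $t$ along the geodesics issuing from a point. Juillet \cite{Juillet}
discovered that it holds in the Heisenberg groups, where the
curvature-dimension condition fails. Badreddine and Rifford \cite{BR} proved it
for all compact real-analytic sub-Riemannian manifolds of step two. Neither of
the last two assumptions can be dropped: there are counterexamples of step
three \cite{BorzaRizzi}, and a smooth counterexample of step two was recently
found by Rizzi and Zhang \cite{RZ}. Thus one would like to know which smooth
structures of step two do satisfy the property.

A second question concerns approximations. A sub-Riemannian distance is the
increasing limit of the Riemannian distances obtained by penalising the
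non-horizontal directions, and in general the Ricci curvatures of the latter
have no common lower bound. Rifford \cite{Rifford} observed that in the
Heisenberg group the approximating metrics nevertheless satisfy a common
measure contraction property. The validity of such uniform estimates for
general structures was left open; see the introduction of \cite{BGRV}.

We answer both questions in step two, in the wider class of sub-Finsler
manifolds. The answer to the second one is the best possible:
\[
\text{The approximations contract measures uniformly as soon as the limit does.}
\]

\paragraph{\it Outline of the paper}\ \
Our structures consist of smooth vector fields $X_1,\dots,X_m$ on a manifold
$\M$ and of a norm on the space $\R^m$ of controls. We assume that the fields
and their first brackets span $\T\M$, and that the induced distance $\sfd$ is
complete. The norm is always \emph{elliptic}, meaning that its square is
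$C^{1,1}$ and strongly convex. We call it smooth (resp.\ analytic) if it is so
away from the origin. The measure $\mu$ has a smooth positive density, and on
Carnot groups it is the Haar measure.

Each covector $\lambda\in\T^*\M$ generates a normal trajectory. If a second
covector $\xi_t$ is transported along it by the adjoint equation, we obtain a
\emph{switching function} $\eta(t)=(\la\xi_t,X_i\ra)_{i=1}^m$. The
\emph{observability constant} $\Gamma(\lambda)$ is the least number such that
\begin{equation}\label{eq:Gamma}
|\eta(1)|^2\leq\Gamma(\lambda)\int_0^1|\eta(t)|^2\,\d t
\quad\text{ for every switching function }\eta.
\end{equation}
It is finite, because the switching functions are continuous and form a
finite-dimensional space. Its definition involves only ordinary differential
equations, and no information on optimality.

\begin{theorem}[Characterisation theorem]\label{thm:A}
Let $\M$ be a sub-Finsler manifold of step two with a smooth norm. Assume that
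$\M$ is compact or is a Carnot group. Then the following are equivalent:
\begin{itemize}
\item[\rm i)] $(\M,\sfd,\mu)$ satisfies $\MCP(K,N)$ for some $K\in\R$ and
$N\in(1,\infty)$.
\item[\rm ii)] $(\M,\sfd,\mu)$ satisfies $\MCP(0,N)$ for some $N\in(1,\infty)$.
\item[\rm iii)] The function $\Gamma$ is bounded on the compact subsets of
$\T^*\M$.
\end{itemize}
\end{theorem}

Now let $Y_1,\dots,Y_l$ be smooth vector fields that span $\T\M$ together with
the $X_i$. On a Carnot group we take a basis of the second layer. For
$\eps\in(0,1]$, let $\sfd_\eps$ be the Finsler distance induced by the fields
$X_1,\dots,X_m,\eps Y_1,\dots,\eps Y_l$ and by the norm
$(\|u\|^2+|w|^2)^{1/2}$ on $\R^m\times\R^l$. For sub-Riemannian structures
these distances are Riemannian. They include the canonical variations
$g_{\mathcal H}\oplus\eps^{-2}g_{\mathcal V}$, whose volumes are constant
multiples of a fixed measure.

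\begin{theorem}[Uniform measure contraction]\label{thm:B}
Conditions {\rm i)--iii)} of Theorem \ref{thm:A} hold if and only if there
exists $N\in(1,\infty)$ such that $(\M,\sfd_\eps,\mu)$ satisfies $\MCP(0,N)$
for every $\eps\in(0,1]$.
\end{theorem}

Condition iii) can be decided for large classes of structures. Given a Carnot
group $\G$ of step two, with Lie algebra $\mathfrak g_1\oplus\mathfrak g_2$,
we denote by $\cW$ the space of the skew-symmetric forms
$\la\xi,[\cdot,\cdot]\ra$ on $\mathfrak g_1$, where $\xi\in\mathfrak g_2^*$.

\begin{theorem}[Validity and failure of measure contraction]\label{thm:C}
The following spaces satisfy $\MCP(0,N)$ for some $N\in(1,\infty)$:
\begin{itemize}
\item[\rm a)] Compact sub-Finsler manifolds of step two whose vector fields
and norm are analytic, and Carnot groups of step two with an analytic norm.
\item[\rm b)] Compact sub-Finsler manifolds with a fat (e.g., contact)
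distribution and any elliptic norm.
\item[\rm c)] Carnot groups of step two in which all non-zero forms of $\cW$
have the same rank, with any elliptic norm.
\end{itemize}
On the other hand, if the kernel of some non-zero form of $\cW$ contains two
non-commuting vectors, then $\G$ carries a smooth elliptic norm for which
$\MCP(K,N)$ fails for all $K$ and $N$.
\end{theorem}

Item c) covers all Heisenberg groups, all M\'etivier groups, all groups of
corank one, and all groups of step two and dimension at most five. The last
statement applies to $\mathbb H^1\times\mathbb H^1$ and to the free groups of
step two and rank at least four. Almost every group of step two falls into one
of the two cases; see Remark \ref{rmk:generic}.

The proofs rest on three facts:
\begin{itemize}
\item[\rm 1)] The Laplacian of the squared distance is bounded above in terms
of $\Gamma$, and for small covectors also below (Proposition \ref{prop:key}).
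\item[\rm 2)] Passing from $\sfd$ to $\sfd_\eps$ changes a switching function
by $O(\eps|\xi|)$, while the added fields force it to have size at least of
order $\eps|\xi|$. Hence the error can be absorbed in \eqref{eq:Gamma}.
\item[\rm 3)] A bound on $\Gamma$ follows from a differential inequality for
the switching functions, and in turn implies their unique continuation
(Section \ref{s:Gamma}).
\end{itemize}
\medskip

\paragraph{\it Comparison with previous works}\ \
After \cite{Rifford}, estimates that are uniform along Riemannian
approximations were obtained for Sasakian and $H$-type structures under
curvature assumptions \cite{Lee,BGKT,BGRV}. Theorem \ref{thm:B} needs neither
symmetries nor curvature assumptions, and it applies to every compact analytic
structure of step two and to every compact contact structure. Unlike those
works, it gives no explicit exponent.

For non-Euclidean norms, the positive results known to us concern the
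three-dimensional Heisenberg group \cite{BT,BMRT} and rely on convex
trigonometry, which is a planar tool. In particular, \cite{BMRT} proves that
every elliptic norm on $\mathbb H^1$ satisfies some $\MCP(0,N)$. Theorem
\ref{thm:C} extends this to the groups in item c), and shows that it does not
extend to all groups of step two. For sub-Riemannian structures, item a) is due
to \cite{BR}, and compact fat structures are treated in \cite{BMR}.

Our proof of ${\rm iii)}\Rightarrow{\rm ii)}$ follows the scheme of \cite{BR}.
There, measure contraction is reduced to a bound on a divergence, which is
obtained by reaching horizontal vectors through variations of bounded cost.
Inequality \eqref{eq:Gamma} is the dual form of this controllability property.
What Theorem \ref{thm:A} adds, already in the sub-Riemannian case, is its
necessity. Lemma \ref{lem:Lip} is a version of a theorem of Agrachev and Lee
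\cite{AL}. We prove it through subgradients and an approximate Goh condition,
as in \cite{RiffordSard} and \cite[Appendix A]{BJT}, in order to keep track of
the constants. The counterexamples in Theorem \ref{thm:C} use a normal geodesic
that ceases to be abnormal, a mechanism found by Mietton and Rizzi \cite{MiR}
in their construction of branching geodesics.

\section{Sub-Finsler manifolds and measure contraction}

\subsection{Definitions and main properties}
We write $|\cdot|$ for Euclidean norms and $\|\cdot\|_q$ for the norm of
$L^q([0,1])$. Given a norm $\|\cdot\|$ on $\R^m$, with dual norm
$\|\cdot\|_*$, we set $L\coloneqq\frac12\|\cdot\|^2$ and
$h\coloneqq\frac12\|\cdot\|_*^2$. The norm is \emph{$\Lambda$-elliptic}, where
$\Lambda\geq1$, if $L-\frac1{2\Lambda}|\cdot|^2$ and
$\frac\Lambda2|\cdot|^2-L$ are convex. In this case
\begin{equation}\label{eq:elliptic}
\frac{|v|^2}{2\Lambda}\leq L(u+v)-L(u)-\nabla L(u)\cdot v\leq
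\frac{\Lambda|v|^2}{2}\quad\text{ for every }u,v\in\R^m.
\end{equation}
The same holds for $h$. The maps $\nabla L$ and $\nabla h$ are
$\Lambda$-Lipschitz and inverse to each other, and $L\circ\nabla h=h$. If the
norm is smooth or analytic, so is its dual.

\begin{definition}[Sub-Finsler manifold of step two]
A \emph{sub-Finsler manifold of step two} is a connected smooth $n$-manifold
$\M$, with smooth vector fields $X_1,\dots,X_m$ and an elliptic norm on $\R^m$,
such that the fields $X_i$ and $[X_i,X_j]$ span $\T\M$ and the distance
\[
\sfd(x,y)\coloneqq\inf\bigg\{\int_0^1\|u(t)\|\,\d t\;\bigg|\;
\dot\gamma_t=X_{u(t)}(\gamma_t),\;\gamma_0=x,\;\gamma_1=y\bigg\}
\]
is complete. Here $X_w\coloneqq\sum_i w_iX_i$, and the \emph{control} $u$
varies in $L^2([0,1],\R^m)$.
\end{definition}

This way of describing sub-Finsler structures is the one used in \cite{MR}. It
includes all sub-Riemannian structures of step at most two, of possibly varying
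rank. For the standard facts below we refer to \cite{ABB,LeDonne}.

Closed balls are compact, and each control $u$ has a global flow
$\Psi^u_{s,t}$. The \emph{end-point map} $E_x(u)\coloneqq\Psi^u_{0,1}(x)$ is
smooth and sequentially weakly continuous. Setting
$\cC(u)\coloneqq\int_0^1L(u(t))\,\d t$, we have
\[
f_x(y)\coloneqq\tfrac12\sfd(x,y)^2=\min\big\{\cC(u)\;\big|\;E_x(u)=y\big\}.
\]
Minimising controls satisfy $\|u(t)\|=\sfd(x,y)$ for a.e.\ $t$, and their
trajectories are precisely the constant-speed geodesics from $x$ to $y$.

We measure covectors and $C^2$-norms with an auxiliary Riemannian metric. For
$\xi\in\T^*\M$ we set $p(\xi)\coloneqq(\la\xi,X_i\ra)_{i=1}^m$. Over each
compact subset of $\M$, the step-two assumption gives
\begin{equation}\label{eq:step2}
|\xi|\leq C\Big(|p(\xi)|+\max_{i,j}\big|\la\xi,[X_i,X_j]\ra\big|\Big).
\end{equation}

Let $y=E_x(u)$ and $X^t_w\coloneqq(\Psi^u_{t,1})_*X_w$. For every smooth
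function $\varphi$ it holds that
\begin{equation}\label{eq:DE}
DE_x(u)[v]=\int_0^1X^t_{v(t)}(y)\,\d t,\qquad
D^2(\varphi\circ E_x)(u)[v,v]=
2\iint_{s\leq t}\big(X^s_{v(s)}X^t_{v(t)}\varphi\big)(y)\,\d s\,\d t.
\end{equation}
If $DE_x(u)[v]=0$, then the vector field $\int_0^1X^t_{v(t)}\,\d t$ vanishes
at $y$, and the second formula becomes
\begin{equation}\label{eq:D2E}
D^2(\varphi\circ E_x)(u)[v,v]=
\iint_{s\leq t}\big\la\d\varphi(y),[X^s_{v(s)},X^t_{v(t)}](y)\big\ra\,\d s\,\d t.
\end{equation}

A \emph{lift} of the trajectory of $u$ is a curve
$\xi_t=(\Psi^u_{t,1})^*\xi_1$ with $\xi_1\in\T^*_y\M$. Its \emph{switching
function} is $\eta(t)\coloneqq p(\xi_t)$. For every vector field $Z$ and every
$v\in L^2([0,1],\R^m)$ we have
\begin{equation}\label{eq:lift}
\frac{\d}{\d t}\la\xi_t,Z\ra=\big\la\xi_t,[X_{u(t)},Z]\big\ra,\qquad
\big\la\xi_1,DE_x(u)[v]\big\ra=\int_0^1\eta(t)\cdot v(t)\,\d t.
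\end{equation}

The Hamiltonian $H\coloneqq h\circ p$ is locally $C^{1,1}$ and has a complete
flow $\Phi_t$ on $\T^*\M$. Given $\lambda\in\T^*_x\M$, the \emph{normal
extremal} $t\mapsto\Phi_t\lambda$ is a lift of the trajectory of the control
\[
u_\lambda(t)\coloneqq\nabla h\big(p(\Phi_t\lambda)\big).
\]
Conversely, a lift $\lambda_t$ satisfying $p(\lambda_t)=\nabla L(u(t))$ for
a.e.\ $t$ is a normal extremal. We have $\cC(u_\lambda)=H(\lambda)$ and
$u_{s\lambda}(t)=s\,u_\lambda(st)$, and we set
$\exp_x(\lambda)\coloneqq E_x(u_\lambda)$. For a smooth norm, the maps
$\lambda\mapsto u_\lambda$ and $\exp_x$ are smooth on $\{H>0\}$.

The constant $\Gamma(\lambda)$ is defined by \eqref{eq:Gamma}, where $\eta$
ranges over the switching functions of $u_\lambda$. If $H(\lambda)=0$, these
are constant and $\Gamma(\lambda)\leq1$. Restricting a switching function to
$[1-\tau,1]$ and rescaling time, we get
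\begin{equation}\label{eq:scaling}
\Gamma(\lambda)\leq\tau^{-1}\,\Gamma(\tau\,\Phi_{1-\tau}\lambda)
\quad\text{ for every }\tau\in(0,1].
\end{equation}

\subsection{The measure contraction property}
Let $K\leq0$ and $N\in(1,\infty)$. Following \cite{Ohta}, the space
$(\M,\sfd,\mu)$ satisfies $\MCP(K,N)$ if for every $x\in\M$ and every Borel set
$A$ with $0<\mu(A)<\infty$ there is a measure $\Pi$ on the geodesics
$\gamma\colon[0,1]\to\M$ issuing from $x$ such that
\begin{equation}\label{eq:MCP}
({\rm e}_1)_*\Pi=\mu|_A,\qquad({\rm e}_t)_*(\beta_t\,\Pi)\leq\mu
\quad\text{ for every }t\in(0,1].
\end{equation}
Here ${\rm e}_t(\gamma)\coloneqq\gamma_t$ and
$\beta_t(\gamma)\coloneqq t\,(\sinh(t\theta)/\sinh\theta)^{N-1}$, with
$\theta\coloneqq\sfd(\gamma_0,\gamma_1)\sqrt{-K/(N-1)}$. For $\theta=0$ this is
read as $\beta_t=t^N$. The property $\MCP(K,N)$ with $K>0$ implies $\MCP(0,N)$,
so we shall not need its definition.

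\begin{definition}[Exponent on a compact set]
We say that $(\M,\sfd,\mu)$ has \emph{exponent $N$ on a compact set $Q$} if
\eqref{eq:MCP} can be achieved with $\beta_t=t^N$ whenever $x\in Q$ and
$A\subseteq Q$.
\end{definition}

\begin{remark}\label{rmk:local}
Since $\sinh(t\theta)\geq t^{1+\theta}\sinh\theta$, any $\MCP(K,N)$ gives a
finite exponent on each compact set. If $\M$ is compact, exponent $N$ on $\M$
is just $\MCP(0,N)$. On a Carnot group, exponent $N$ on the closed unit ball
implies $\MCP(0,N)$. Indeed, translations and dilations take care of bounded
sets $A$. For unbounded $A$, the measures associated with $A\cap B_k(x)$ form a
tight sequence, and any limit satisfies \eqref{eq:MCP}.
\end{remark}

\begin{lemma}\label{lem:stability}
Let $\sfd_k$, $\sfd$ and $\sfd_*$ be complete sub-Finsler distances on $\M$,
with $\sfd_k\geq\sfd_*$ and $\sfd_k\to\sfd$ locally uniformly. If every
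$(\M,\sfd_k,\mu)$ has exponent $N$ on $Q$, then so does $(\M,\sfd,\mu)$.
\end{lemma}
\begin{proof}
Fix $x$ and $A$. The corresponding measures $\Pi_k$ are concentrated on a
common compact set of $\sfd_*$-equi-Lipschitz curves. Any weak limit is
concentrated on $\sfd$-geodesics and satisfies \eqref{eq:MCP}.
\end{proof}

\begin{lemma}\label{lem:smoothing}
Given a $\Lambda$-elliptic norm, there are smooth $2\Lambda$-elliptic norms
whose functions $h_k$ satisfy $\sup_{|z|=1}|\nabla h_k(z)-\nabla h(z)|\to0$.
The induced distances satisfy $\sfd_k/\sfd\to1$ uniformly.
\end{lemma}
\begin{proof}
Set $h_k(z)\coloneqq\int h(Az)\varrho_k(A)\,\d A$, where $\varrho_k$ are smooth
probability densities on ${\rm GL}(m,\R)$ whose supports shrink to the
identity. The functions $h_k$ are even, $2$-homogeneous and smooth away from
the origin. For large $k$ they have all the stated properties.
\end{proof}

\section{The squared distance in step two}\label{s:distance}

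Throughout this section the norm is smooth and $\Lambda$-elliptic, and
$Q\subseteq\M$ is compact.

\begin{remark}[Dependence of the constants]\label{rmk:constants}
The constants below may depend on $Q$ and $\mu$. They depend on the norm only
through $\Lambda$. They depend on the vector fields only through their number,
an upper bound for ${\rm diam}(Q)$, the constant in \eqref{eq:step2}, and
bounds for finitely many of their derivatives on a neighbourhood of $Q$ of
controlled radius. Indeed, by Gronwall's lemma these data control the
derivatives of the flows $\Psi^u_{s,t}$ when $\|u\|_2$ is bounded, and hence
the expressions in \eqref{eq:DE}.
\end{remark}

\subsection{Lipschitz bounds and regular covectors}

\begin{lemma}\label{lem:Lip}
Each function $f_x$ is locally Lipschitz in charts. There is $C>0$ such that
$|\d f_x(y)|\leq C$ whenever $x,y\in Q$ and $f_x$ is differentiable at $y$. At
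such a point the minimising control is unique, and it equals $u_\lambda$ with
$\lambda=\Phi_{-1}(\d f_x(y))$.
\end{lemma}
\begin{proof}
If $f_x$ is differentiable at $y$ and $u$ is minimising, then
$\cC-f_x\circ E_x$ has a minimum at $u$. By \eqref{eq:lift}, the lift ending at
$\d f_x(y)$ has switching function $\nabla L(u)$. This proves the last
statement.

A continuous function on an open convex subset of $\R^n$ is $C$-Lipschitz if
all smooth functions touching it locally from below have gradient at most $C$
at the contact point \cite[Chapter 1, Theorem 7.3]{CLSW}. So, after enlarging
$Q$ slightly, let $x,y\in Q$ and let $\varphi$ be smooth, with
$\varphi\leq f_x$ near $y$ and equality at $y$. We have to bound
$\xi\coloneqq\d\varphi(y)$.

Let $u$ be a minimising control from $x$ to $y$. Then
$\cC-\varphi\circ E_x$ has a local minimum at $u$. As before, the lift ending
at $\xi$ has switching function $\nabla L(u)$, so $|p(\xi)|\leq C$. Moreover,
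\eqref{eq:elliptic} yields
\begin{equation}\label{eq:second}
D^2(\varphi\circ E_x)(u)[v,v]\leq\Lambda\|v\|_2^2\quad\text{ for every }v.
\end{equation}
Fix $i\neq j$, ordered so that $\omega\coloneqq\la\xi,[X_i,X_j]\ra\geq0$, and
let $\tau\in(0,1)$. Consider $v=a\,e_i+b\,e_j$, where $a=b=0$ on $[0,1-\tau)$
and
\[
a(t)=\sum_{k=1}^{n+1}c_k\cos\frac{2\pi k(t-1)}\tau,\qquad
b(t)=\sum_{k=1}^{n+1}c_k\sin\frac{2\pi k(t-1)}\tau
\quad\text{ for }t\in[1-\tau,1].
\]
Since there are $n+1$ coefficients, we can choose them so that
$DE_x(u)[v]=0$ and $\sum_kc_k^2=1$. Then $\|v\|_2^2=\tau$ and
$\|v\|_1\leq\tau$, while
\[
\iint_{s\leq t}\big(a(s)b(t)-b(s)a(t)\big)\,\d s\,\d t
=\sum_{k=1}^{n+1}\frac{c_k^2\,\tau^2}{2\pi k}\geq\frac{\tau^2}{2\pi(n+1)}.
\]
As $|u|\leq C$, for $t\geq1-\tau$ the fields $X_w^t$ and $X_w$ differ by at
most $C\tau|w|$ in $C^1$ near $y$. Thus \eqref{eq:D2E} and \eqref{eq:second}
give $\omega\,\tau^2\leq C\tau+C|\xi|\,\tau^3$. By \eqref{eq:step2} we obtain
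$|\xi|\leq C/\tau+C\tau|\xi|$. Choosing $\tau$ with $C\tau\leq1/2$ concludes
the proof.
\end{proof}

We call $\lambda\in\T_x^*\M$ \emph{regular} if $H(\lambda)>0$, the
differential of $\exp_x$ at $\lambda$ is invertible, and $u_\lambda$ is the
only minimising control from $x$ to $\exp_x(\lambda)$. We denote by $\cR_x$ the
set of regular covectors.

\begin{lemma}\label{lem:regular}
The set $\cR_x$ is open, and $\exp_x$ maps it diffeomorphically onto an open
set $U_x$ of full measure. The function $f_x$ is smooth on $U_x$, with
$\d f_x(\exp_x\lambda)=\Phi_1\lambda$. If $\lambda\in\cR_x$, $t\in(0,1]$, and
the differential of $\exp_x$ at $t\lambda$ is invertible, then
$t\lambda\in\cR_x$.
\end{lemma}
\begin{proof}
By the theorems of Rademacher and Sard, almost every $y\neq x$ is a
differentiability point of $f_x$ and a regular value of $\exp_x|_{\{H>0\}}$.
Such a point belongs to $U_x\coloneqq\exp_x(\cR_x)$ by Lemma \ref{lem:Lip}.

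Let $\lambda\in\cR_x$ and $y=\exp_x\lambda$. We claim that $\lambda$ is the
only covector $\lambda'$ with $\exp_x\lambda'=y$ and $H(\lambda')=f_x(y)$. Any
such $\lambda'$ satisfies $u_{\lambda'}=u_\lambda$, so the lift
$\Phi_t\lambda'-\Phi_t\lambda$ has zero switching function. Hence
$\Phi_1\lambda'-\Phi_1\lambda$ annihilates the image of $DE_x(u_\lambda)$. This
image contains that of the differential of $\exp_x$, which is $\T_y\M$. The
claim follows, and in particular $\exp_x$ is injective on $\cR_x$.

If $y_k\to y$ are differentiability points of $f_x$, the covectors
$\Phi_{-1}(\d f_x(y_k))$ are bounded by Lemma \ref{lem:Lip}, so they converge
to $\lambda$ by the claim. Therefore, near $y$ the form $\d f_x$ coincides
a.e.\ with the smooth form $\Phi_1\circ\exp_x^{-1}$, where $\exp_x^{-1}$ is the
local inverse taking $y$ to $\lambda$. Being Lipschitz, $f_x$ is smooth near
$y$. Lemma \ref{lem:Lip} now shows that all covectors close to $\lambda$ are
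regular.

Finally, the control $u_{t\lambda}$ is minimising. Any other minimising control
from $x$ to $\exp_x(t\lambda)$, rescaled to $[0,t]$ and followed by
$u_\lambda|_{[t,1]}$, would be a second minimising control from $x$ to $y$.
\end{proof}

\subsection{The Laplacian of the squared distance}
On $U_x$ we define the vector field
$\nabla f_x\coloneqq X_{\nabla h(p(\d f_x))}$ and its divergence
\begin{equation}\label{eq:Delta}
\Delta f_x\coloneqq{\rm div}_\mu\nabla f_x
=\sum_{i,j}\partial_{ij}h\big(p(\d f_x)\big)\,X_iX_jf_x
+\sum_i\partial_ih\big(p(\d f_x)\big)\,{\rm div}_\mu X_i.
\end{equation}
The next lemma adapts \cite[Section 2.2]{BR}. Note that the star-shapedness of
$\cR_x$ is part of the conclusion.

\begin{lemma}\label{lem:Laplacian}
Let $N>1$ and $r>0$.
\begin{itemize}
\item[\rm i)] Suppose that $\Delta f_x\leq N$ on $U_x\cap\bar B_r(x)$. Then
\eqref{eq:MCP} can be achieved with $\beta_t=t^N$ for every
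$A\subseteq\bar B_r(x)$. Moreover, if $\lambda\in\cR_x$ and
$\exp_x\lambda\in\bar B_r(x)$, then $t\lambda\in\cR_x$ for all $t\in(0,1]$.
\item[\rm ii)] Suppose that $\M$ has exponent $N$ on $Q$. Then
$\Delta f_x\leq N$ on $U_x\cap{\rm int}(Q)$ for all $x\in Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $J\geq0$ be the Jacobian of $\exp_x$ with respect to $\mu$ and to a
Lebesgue measure on $\T_x^*\M$. Set $j_\lambda(t)\coloneqq t^nJ(t\lambda)$. On
$\cR_x$ the map $\exp_x$ takes the radial vector field
$\lambda\mapsto\lambda$ to $\nabla f_x$. Hence
\begin{equation}\label{eq:Jacobian}
t\,j_\lambda'(t)=\Delta f_x\big(\exp_x(t\lambda)\big)\,j_\lambda(t)
\quad\text{ whenever }t\lambda\in\cR_x.
\end{equation}
i) Let $\lambda$ be as in the statement, and let $(t_0,1]\subseteq(0,1]$ be the
largest interval on which $j_\lambda>0$. There $t\lambda\in\cR_x$ by Lemma
\ref{lem:regular}, so \eqref{eq:Jacobian} gives
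$j_\lambda(t)\geq t^Nj_\lambda(1)$. By continuity, $t_0=0$. Thus the map
$T_t\colon\exp_x\lambda\mapsto\exp_x(t\lambda)$ is injective on
$U_x\cap\bar B_r(x)$ and has Jacobian at least $t^N$. We take for $\Pi$ the
image of $\mu|_{A\cap U_x}$ under $y\mapsto(T_t(y))_t$.

\noindent ii) Let $A$ be an open set with compact closure in
$U_x\cap{\rm int}(Q)$. Geodesics from $x$ to points of $A$ are unique, so
\eqref{eq:MCP} gives $\mu(T_t(A))\geq t^N\mu(A)$, with equality at $t=1$.
Differentiating at $t=1$ and using \eqref{eq:Jacobian}, we get
$\int_A\Delta f_x\,\d\mu\leq N\mu(A)$. Since $\Delta f_x$ is continuous, the
statement follows.
\end{proof}

Given $\lambda\in\T_x^*\M$, set $y\coloneqq\exp_x\lambda$. By cutting off a
linear function in a chart, we fix $\varphi\in C_c^\infty(\M)$ with
$\d\varphi(y)=\Phi_1\lambda$ and $\|\varphi\|_{C^2}\leq C|\lambda|$, where $C$
is uniform for $\lambda$ in compact sets. We define
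\[
\cA_\lambda(v)\coloneqq\cC(u_\lambda+v)-\cC(u_\lambda)
-\varphi\big(E_x(u_\lambda+v)\big)+\varphi(y).
\]

\begin{lemma}\label{lem:excess}
For every $R\geq1$ there are $C>0$ and $\delta\in(0,1)$ such that the following
holds for $x\in Q$, $\lambda\in\T_x^*\M$ and $\|v\|_2\leq R$:
\[
\cA_\lambda(v)\leq C\|v\|_2^2\quad\text{ if }|\lambda|\leq R,\qquad\qquad
\cA_\lambda(v)\geq\frac{\|v\|_2^2}{4\Lambda}\quad\text{ if }|\lambda|\leq\delta.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:lift}, the functions $\cC$ and $\varphi\circ E_x$ have the same
differential at $u_\lambda$. So $\cA_\lambda(v)$ is the difference of their
first-order Taylor remainders. The first remainder lies between
$\|v\|_2^2/(2\Lambda)$ and $\Lambda\|v\|_2^2/2$ by \eqref{eq:elliptic}. The
second has modulus at most $C|\lambda|\,\|v\|_2^2$ by \eqref{eq:DE}.
\end{proof}

\begin{proposition}\label{prop:key}
There are $C,\delta>0$ such that for every $x\in Q$ and $\lambda\in\cR_x$ with
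$y\coloneqq\exp_x\lambda\in Q$ it holds that $|\lambda|\leq C$ and
\begin{align}
\Delta f_x(y)&\leq C\,\Gamma(\lambda)+C,\label{eq:upper}\\
\Delta f_x(y)&\geq C^{-1}\,\Gamma(\lambda)-C
\qquad\text{ provided }|\lambda|\leq\delta.\label{eq:lower}
\end{align}
\end{proposition}
\begin{proof}
The bound on $\lambda$ follows from Lemma \ref{lem:Lip}. Write
$u\coloneqq u_\lambda$, and recall that $DE_x(u)$ is onto.

\noindent\textsc{Step 1: duality.} Consider the non-negative quadratic form
\[
\kappa(w)\coloneqq\min\big\{\|v\|_2^2\;\big|\;DE_x(u)[v]=X_w(y)\big\}
\quad\text{ for }w\in\R^m.
\]
By \eqref{eq:lift}, the adjoint of $DE_x(u)$ maps $\xi_1$ to the switching
function $\eta$, and $\la\xi_1,X_w\ra=\eta(1)\cdot w$. Therefore
$\kappa(w)^{1/2}=\max\{\eta(1)\cdot w:\|\eta\|_2\leq1\}$. It follows that
\begin{equation}\label{eq:duality}
\max_{|w|=1}\kappa(w)=\Gamma(\lambda).
\end{equation}
\textsc{Step 2: reduction to a Hessian.} The function
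$g\coloneqq f_x-\varphi$ has a critical point at $y$. Its Hessian $S$ is a
quadratic form on $\T_y\M$, with $S(X_w(y))=X_wX_wg(y)$. Let $w_1,\dots,w_m$ be
an orthonormal eigenbasis of $D^2h(p(\Phi_1\lambda))$, with eigenvalues
$b_k\in[\Lambda^{-1},\Lambda]$. By \eqref{eq:Delta},
\begin{equation}\label{eq:trace}
\Big|\Delta f_x(y)-\sum_{k=1}^mb_k\,S\big(X_{w_k}(y)\big)\Big|\leq C.
\end{equation}
Moreover, the definition of $f_x$ gives
\begin{equation}\label{eq:touch}
g\big(E_x(u+v)\big)-g(y)\leq\cA_\lambda(v),
\quad\text{ with equality if }u+v\text{ is minimising.}
\end{equation}
\textsc{Step 3: upper bound.} Let $v$ realise $\kappa(w)$. We apply
\eqref{eq:touch} and Lemma \ref{lem:excess} to $sv$, divide by $s^2$ and let
$s\to0$. This gives $S(X_w(y))\leq C\kappa(w)$. Now \eqref{eq:upper} follows
from \eqref{eq:duality} and \eqref{eq:trace}.

\noindent\textsc{Step 4: lower bound.} Choose a smooth curve $\lambda^s$ in
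$\cR_x$ with $\lambda^0=\lambda$, such that $\exp_x\lambda^s$ has velocity
$X_w(y)$ at $s=0$. Then $u_{\lambda^s}=u+sv+o(s)$ in $L^2$, where
$DE_x(u)[v]=X_w(y)$. These controls are minimising. If $|\lambda|\leq\delta$,
the equality case of \eqref{eq:touch} and Lemma \ref{lem:excess} yield
\[
S\big(X_w(y)\big)\geq\frac{\|v\|_2^2}{2\Lambda}\geq\frac{\kappa(w)}{2\Lambda}.
\]
Since $\sum_k\kappa(w_k)$ is the trace of $\kappa$, it is at least
$\Gamma(\lambda)$. Hence \eqref{eq:trace} gives \eqref{eq:lower}.
\end{proof}

\begin{corollary}\label{cor:exponent}
There are a compact set $\cK\subseteq\T^*\M$ and a constant $C>1$, depending
only on the data in Remark \ref{rmk:constants}, such that $\M$ has exponent
$C(1+\sup_\cK\Gamma)$ on $Q$ whenever this number is finite.
\end{corollary}
\begin{proof}
Let $r\coloneqq{\rm diam}(Q)$. Apply \eqref{eq:upper} on the closed
$r$-neighbourhood of $Q$, and then item i) of Lemma \ref{lem:Laplacian}.
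\end{proof}

\section{Bounds on the observability constant}\label{s:Gamma}

In this section the norm is smooth. When bounding $\Gamma$ on a compact set
$\cK\subseteq\T^*\M$, we may assume that $H(\lambda)=r^2/2>0$. We then set
$q_t\coloneqq p(\Phi_t\lambda)/r$. By homogeneity and \eqref{eq:lift},
\begin{equation}\label{eq:q}
\|q_t\|_*=1,\qquad u_\lambda(t)=r\,\nabla h(q_t),\qquad
(\dot q_t)_j=\big\la\Phi_t\lambda,[X_{\nabla h(q_t)},X_j]\big\ra.
\end{equation}
The last equation does not contain $r$. This removes the singularity of $H$
along $\{H=0\}$.

\begin{lemma}\label{lem:interpolation}
For all $k\geq1$ and $A>0$ there is $C>0$ such that every
$g\in C^k([0,1],\R^m)$ with
$\|g^{(k)}\|_\infty\leq A\sum_{j<k}\|g^{(j)}\|_\infty$ satisfies
$\|g\|_\infty\leq C\|g\|_1$.
\end{lemma}
\begin{proof}
Otherwise there are such functions $g_i$ with $\|g_i\|_{C^{k-1}}=1$ and
$\|g_i\|_1\to0$. They are bounded in $C^k$, so a subsequence converges in
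$C^{k-1}$. The limit vanishes and has norm one, which is absurd.
\end{proof}

\subsection{Analytic and fat structures}

\begin{proposition}\label{prop:analytic}
If $\M$, the fields $X_i$ and the norm are analytic, then $\Gamma$ is bounded
on every compact set $\cK$.
\end{proposition}
\begin{proof}
We use a standard Noetherianity argument. Consider the analytic manifold of
quadruples $(\lambda,\xi,q,r)$, where $\lambda$ and $\xi$ are covectors at a
common point, $q\in\R^m\setminus\{0\}$ and $r\in\R$. Let $W$ be the analytic
vector field that moves $\lambda$ and $\xi$ by the cotangent lift of
$rX_{\nabla h(q)}$, moves $q$ by
$\dot q_j=\la\lambda,[X_{\nabla h(q)},X_j]\ra$, and keeps $r$ fixed. By
\eqref{eq:q}, for each lift $\xi_t$ the curve $(\Phi_t\lambda,\xi_t,q_t,r)$ is
an integral curve of $W$. For $\lambda\in\cK$, $|\xi_0|=1$ and $t\in[0,1]$,
these curves stay in a compact set $Z$.

Let $G\coloneqq|p(\xi)|^2$. The ring of analytic germs at a point is
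Noetherian. So near each point of $Z$ there is an identity
$W^kG=\sum_{j<k}a_j\,W^jG$ with analytic coefficients. Applying $W$, we obtain
identities of the same form for all larger $k$. By compactness there are $k$
and $A$ such that $|W^kG|\leq A\sum_{j<k}|W^jG|$ on $Z$. Lemma
\ref{lem:interpolation} then applies to $g=|\eta|^2$ and gives the required
bound.
\end{proof}

A distribution of constant rank spanned by the $X_i$ is \emph{fat} if, whenever
$X_w(x)\neq0$, the vectors $X_j(x)$ and $[X_w,X_j](x)$ span $\T_x\M$.

\begin{proposition}\label{prop:fat}
If the distribution is fat, then $\Gamma$ is bounded on every compact set
$\cK$. The bound depends on the norm only through $\Lambda$.
\end{proposition}
\begin{proof}
Set $w_t\coloneqq\nabla h(q_t)$ and
$\rho_j(t)\coloneqq\la\xi_t,[X_{w_t},X_j]\ra$, so that $\dot\eta=r\rho$. Since
the rank is constant, $q_t=p(\zeta)$ for some covector with $|\zeta|\leq C$. As
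$\la\zeta,X_{w_t}\ra=q_t\cdot w_t=1$, the vectors $X_{w_t}$ stay away from zero
along the trajectory. Fatness and compactness give
$|\xi_t|\leq C(|\eta(t)|+|\rho(t)|)$. Moreover, \eqref{eq:q} gives
$|\dot w_t|\leq\Lambda|\dot q_t|\leq C$, whence $|\dot\rho(t)|\leq C|\xi_t|$.
Therefore $|\ddot\eta|\leq Cr|\xi_t|\leq C(|\eta|+|\dot\eta|)$, and Lemma
\ref{lem:interpolation} applies to $\eta$.
\end{proof}

\subsection{Carnot groups}
Let $\G$ be a Carnot group of step two, and let $X_1,\dots,X_m$ be a basis of
$\mathfrak g_1$. We identify $\cW$ with the space of the skew-symmetric
matrices $\Omega_\xi$ defined by
$\Omega_\xi w\cdot w'=\la\xi,[X_w,X_{w'}]\ra$. By \eqref{eq:lift}, the matrix
$\Omega_{\xi_t}$ is constant along each lift. Writing
$p_t\coloneqq p(\Phi_t\lambda)$, $\Theta\coloneqq\Omega_\lambda$ and
$\Omega\coloneqq\Omega_{\xi_0}$, we have
\begin{equation}\label{eq:group}
u(t)=\nabla h(p_t),\qquad\dot p_t=\Theta\,u(t),\qquad\dot\eta(t)=\Omega\,u(t).
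\end{equation}
The data $p_0,\eta(0)\in\R^m$ and $\Theta,\Omega\in\cW$ can be prescribed
freely.

\begin{proposition}\label{prop:rank}
If all non-zero elements of $\cW$ have the same rank, then $\Gamma$ is bounded
on every compact set $\cK$. The bound depends on the norm only through
$\Lambda$.
\end{proposition}
\begin{proof}
If $\Omega=0$, then $\eta$ is constant. So we may rescale $\xi$ to have
$|\Omega|=1$, while $|\Theta|\leq C$ on $\cK$. Let $P$ be the orthogonal
projection onto ${\rm im}\,\Omega=(\ker\Omega)^\perp$. Since the rank is
constant on the unit sphere of $\cW$, compactness gives $|Pw|\leq C|\Omega w|$
for all $w$. Thus
\[
\sigma\coloneqq\|Pu\|_\infty\leq C\|\dot\eta\|_\infty.
\]
The rank of $\Omega+s\Theta$ is constant for small $s$. Hence each
$w\in\ker\Omega$ extends to a smooth curve $w(s)\in\ker(\Omega+s\Theta)$, and
differentiation gives $\Theta w=-\Omega\,w'(0)\in{\rm im}\,\Omega$. In other
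words, $(I-P)\Theta=(I-P)\Theta P$.

Given $s,t\in[0,1]$, set $a\coloneqq u(t)-u(s)$ and $b\coloneqq p_t-p_s$. Then
$|Pa|\leq2\sigma$, while \eqref{eq:group} and the last identity give
$|(I-P)b|\leq C\sigma$. By ellipticity, $|a|\leq\Lambda|b|$ and
\[
\Lambda^{-1}|b|^2\leq a\cdot b=Pa\cdot b+a\cdot(I-P)b\leq C\sigma|b|.
\]
So $|a|+|b|\leq C\sigma$. This bounds both the oscillation and the mean value
of $\dot p=\Theta u$ by $C\sigma$, whence $\|\dot p\|_\infty\leq C\sigma$. We
conclude that
\[
\|\ddot\eta\|_\infty\leq\|\dot u\|_\infty\leq\Lambda\|\dot p\|_\infty
\leq C\|\dot\eta\|_\infty,
\]
and Lemma \ref{lem:interpolation} applies to $\eta$.
\end{proof}

\begin{proposition}\label{prop:failure}
Suppose that the kernel of some $\Omega\in\cW\setminus\{0\}$ contains two
non-commuting vectors. Then there is a smooth elliptic norm for which $\Gamma$
is unbounded on some compact set.
\end{proposition}
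\begin{proof}
\textsc{Step 1: choice of the basis.} There are $e_1,e_2\in\ker\Omega$ and a
form $\Theta\in\cW$ with $\Theta(e_1,e_2)=1$. Let $V$ be their span and let
$V'$ be its $\Theta$-orthogonal, so that $\mathfrak g_1=V\oplus V'$. Since
$V\subseteq\ker\Omega\neq\mathfrak g_1$, we can choose a basis $e_3,\dots,e_m$
of $V'$ such that $\ker\Omega\subseteq\{w_3=0\}$. We take $X_i\coloneqq e_i$.
The matrix $\Theta$ then preserves $V$ and $V'$, with $\Theta e_1=e_2$ and
$\Theta e_2=-e_1$.

\noindent\textsc{Step 2: choice of the norm.} Let
$c(t)\coloneqq(\cos t,\sin t,0,\dots,0)$. Choose an odd, $1$-homogeneous
function $\chi$, smooth on $\R^m\setminus\{0\}$, such that $\chi\circ c$
vanishes on $[-1,0]$ but not identically. For small $s>0$, the function
\[
h(z)\coloneqq\tfrac12|z|^2+s\,\chi(z)\,z_3
\]
is even and $2$-homogeneous, and its Hessian is close to the identity. Thus it
defines a smooth elliptic norm, and
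\begin{equation}\label{eq:gradh}
\nabla h(z)=z+s\,\chi(z)\,e_3+s\,z_3\nabla\chi(z).
\end{equation}
Solve \eqref{eq:group} with $p_0=e_1$ and $\eta(0)=0$. On $[-1,0]$ we have
$p_t=u(t)=c(t)\in\ker\Omega$, so $\eta=0$ there.

\noindent\textsc{Step 3: unique continuation.} Suppose that $\Gamma$ is bounded
on compact sets. Applying \eqref{eq:Gamma} to $\Phi_{t-1}\lambda$, we get
\[
|\eta(t)|^2\leq C\int_{t-1}^t|\eta|^2\leq C\int_0^t|\eta|^2
\quad\text{ for every }t\in[0,2\pi].
\]
By Gronwall's lemma, $\eta=0$ on $[0,2\pi]$. Hence $\Omega u=0$, and so
$u_3=0$, on this interval. By \eqref{eq:gradh} this implies
$s|\chi(p_t)|\leq C|(p_t)_3|$. Let $p_t'$ and $u'(t)$ be the components of
$p_t$ and $u(t)$ in $V'$. Using \eqref{eq:gradh} once more, we find
$|\dot p_t'|=|\Theta u'(t)|\leq C|p_t'|$. As $p_0'=0$, we obtain $p_t'=0$, and
therefore $\chi(p_t)=0$ and $u(t)=p_t$. It follows that $p_t=c(t)$ on
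$[0,2\pi]$. So $\chi\circ c$ vanishes identically, a contradiction.
\end{proof}

\section{Main results: measure contraction in step two}

\subsection{The characterisation theorem}
We prove a local statement, which holds on every complete structure. By Remark
\ref{rmk:local}, it implies Theorem \ref{thm:A}.

\begin{theorem}[Characterisation theorem]\label{thm:local}
Let $\M$ be a sub-Finsler manifold of step two with a smooth norm. Then
$(\M,\sfd,\mu)$ has a finite exponent on every compact subset of $\M$ if and
only if $\Gamma$ is bounded on every compact subset of $\T^*\M$.
\end{theorem}
\begin{proof}
\textsc{Sufficiency.} This follows from Corollary \ref{cor:exponent}.

\noindent\textsc{Necessity.} Fix a compact set $Q$, let $Q'$ be its closed
$2$-neighbourhood, and let $N>1$ be an exponent on $Q'$. Lemma
\ref{lem:Laplacian} gives $\Delta f_x\leq N$ on $U_x\cap\bar B_1(x)$ for every
$x\in Q$. Let $C_0\geq1$ and $\delta$ be the constants of Proposition
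\ref{prop:key} for $Q'$. We decrease $\delta$ so that it also works in Lemma
\ref{lem:excess} with $R=2\sqrt\Lambda$, and so that $H(\lambda)<1/2$ for all
covectors over $Q$ with $|\lambda|\leq\delta$.

Let $x\in Q$ and $\lambda\in\T_x^*\M$ with $|\lambda|\leq\delta$. This covector
need not be regular, and we shall approximate its control rather than the
covector itself. The point $y\coloneqq\exp_x\lambda$ lies in $B_1(x)$. Since
$U_x$ is dense, there are $\lambda_k\in\cR_x$ such that
$y_k\coloneqq\exp_x\lambda_k\in B_1(x)$ and $y_k\to y$. The controls
$u_{\lambda_k}$ and $u_\lambda$ have speed at most one, so
$v_k\coloneqq u_{\lambda_k}-u_\lambda$ satisfies $\|v_k\|_2\leq R$. By Lemma
\ref{lem:excess} and the inequality $f_x(y)\leq\cC(u_\lambda)$,
\[
\frac{\|v_k\|_2^2}{4\Lambda}\leq\cA_\lambda(v_k)
\leq f_x(y_k)-f_x(y)-\varphi(y_k)+\varphi(y)\longrightarrow0.
\]
Set $\tau\coloneqq\delta/C_0$. We have $|\lambda_k|\leq C_0$, so
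$|\tau\lambda_k|\leq\delta$. Moreover, $\tau\lambda_k\in\cR_x$ by item i) of
Lemma \ref{lem:Laplacian}. Hence \eqref{eq:lower} gives
$\Gamma(\tau\lambda_k)\leq C_0(N+C_0)$.

Since $u_{\tau\lambda_k}\to u_{\tau\lambda}$ in $L^2$, the switching functions
with a fixed initial covector converge uniformly. Passing to the limit in
\eqref{eq:Gamma}, we get $\Gamma(\tau\lambda)\leq C_0(N+C_0)$. We have shown
that over every compact subset of $\M$ the function $\Gamma$ is bounded on all
sufficiently small covectors. By \eqref{eq:scaling}, it is bounded on every
compact subset of $\T^*\M$.
\end{proof}

\subsection{Uniform measure contraction and further consequences}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have $\sfd_1\leq\sfd_\eps\leq\sfd$, and $\sfd_1$ is complete. Let $Q$ be
$\M$ in the compact case, and the closed unit $\sfd$-ball in the case of a
group.

\noindent\textsc{From the approximations to the limit.} The distances
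$\sfd_\eps$ increase to $\sfd$ as $\eps\searrow0$, by a compactness argument as
in \cite[Theorem 5.1]{LLP}. Indeed, $\sfd_\eps$-minimising controls
$(u_\eps,w_\eps)$ from $x$ to $y$ are bounded in $L^2$. Along a sequence,
$(u_\eps,\eps w_\eps)$ converges weakly to some $(u,0)$, and $E_x(u)=y$. Lower
semicontinuity of $\cC$ gives $\sfd(x,y)\leq\lim_\eps\sfd_\eps(x,y)$. The
convergence is locally uniform by Dini's theorem. Thus a common $\MCP(0,N)$
passes to $\sfd$ by Lemma \ref{lem:stability} and Remark \ref{rmk:local}.

\noindent\textsc{Comparison of the switching functions.} Conversely, assume
that $\Gamma$ is bounded on compact sets, and fix $\eps\in(0,1]$. The norm
defining $\sfd_\eps$ is $\Lambda$-elliptic, with dual function
$h(z)+\frac12|z'|^2$ on $\R^m\times\R^l$, but it need not be smooth. By Lemma
\ref{lem:smoothing}, it is a limit of smooth $2\Lambda$-elliptic norms whose
dual functions $\tilde h$ satisfy
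\begin{equation}\label{eq:close}
\big|\nabla\tilde h(z,z')-(\nabla h(z),z')\big|\leq\eps\,|(z,z')|.
\end{equation}
We mark with a tilde the objects associated with such a norm and with the
fields $X_i,\eps Y_j$. The data of Remark \ref{rmk:constants} are controlled
uniformly for all these structures. Thus Corollary \ref{cor:exponent} holds for
them with one compact set $\cK$ and one constant. The constants below are
independent of $\eps$ and $\tilde h$.

Let $\lambda\in\cK$. For $t\in[0,1]$, the extremals $\Phi_t\lambda$ and
$\tilde\Phi_t\lambda$ stay in a fixed compact set. On this set the Hamiltonian
vector field of $H$ is Lipschitz, and by \eqref{eq:close} it differs from that
of $\tilde H$ by at most $C\eps$. By Gronwall's lemma the two extremals are
$C\eps$-close. Using \eqref{eq:close} again, we get
$|\tilde u_\lambda(t)-(u_\lambda(t),0)|\leq C\eps$.

Now let $\xi_t$ and $\tilde\xi_t$ be lifts of the two trajectories with the
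same initial covector, of norm one. A second application of Gronwall's lemma
shows that they are $C\eps$-close. The components of $\tilde\eta$ are
$\la\tilde\xi_t,X_i\ra$ and $\eps\la\tilde\xi_t,Y_j\ra$. Since the fields $X_i$
and $Y_j$ span $\T\M$ and $|\tilde\xi_t|\geq1/C$, we obtain
\[
\big|\tilde\eta(t)-(\eta(t),0)\big|\leq C\eps\qquad\text{ and }\qquad
|\tilde\eta(t)|\geq\eps/C\quad\text{ for every }t\in[0,1].
\]
Therefore
\[
|\tilde\eta(1)|\leq\Gamma(\lambda)^{1/2}\|\eta\|_2+C\eps
\leq C\|\tilde\eta\|_2+C\eps\leq C\|\tilde\eta\|_2.
\]
This says that $\tilde\Gamma\leq C$ on $\cK$.

\noindent\textsc{Conclusion.} By Corollary \ref{cor:exponent} and Lemma
\ref{lem:stability}, there is $N$ such that every $(\M,\sfd_\eps,\mu)$ has
exponent $N$ on $Q$. This ends the proof in the compact case. On a group, the
dilations satisfy
$\sfd_{s\eps}(\delta_sx,\delta_sy)=s\,\sfd_\eps(x,y)$, and for small $s$ they
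map any given bounded set into $Q$. We conclude as in Remark \ref{rmk:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Item a) follows from Theorem \ref{thm:A} and Proposition \ref{prop:analytic}.
For items b) and c), approximate the norm as in Lemma \ref{lem:smoothing}, and
let $Q$ be as in the previous proof. Corollary \ref{cor:exponent}, combined
with Proposition \ref{prop:fat} or \ref{prop:rank}, gives a common exponent on
$Q$ for the approximating norms. Lemma \ref{lem:stability} and Remark
\ref{rmk:local} then give $\MCP(0,N)$. The last statement follows from Theorem
\ref{thm:A} and Proposition \ref{prop:failure}.
\end{proof}

\begin{remark}\label{rmk:generic}
A Carnot group of step two, rank $m$ and corank $k$ is given by an injective
linear map from $\R^k$ to the skew-symmetric forms on $\R^m$, with image $\cW$.
By parametric transversality, almost every such map is transverse on
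$\R^k\setminus\{0\}$ to all the manifolds of forms of a given rank.
Transversality at $\Omega$ means that every skew-symmetric form on $\ker\Omega$
is the restriction of an element of $\cW$. So either the kernel of some
non-zero form contains two non-commuting vectors, or all these kernels have
dimension at most one. In the latter case the rank is constant, because it is
even.

Thus, for almost every group of step two, Theorem \ref{thm:C} decides whether
all elliptic norms have a measure contraction property. For the remaining
groups, Theorem \ref{thm:A} still gives a criterion for each smooth norm, but
we do not determine when all smooth norms fulfil it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABB}
A.~Agrachev, D.~Barilari, and U.~Boscain, \emph{A comprehensive introduction to
sub-Riemannian geometry}, Cambridge University Press, 2020.

\bibitem{AL}
A.~Agrachev and P.~Lee, \emph{Optimal transportation under nonholonomic
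constraints}, Trans. Amer. Math. Soc. 361 (2009), 6019--6047.

\bibitem{BR}
Z.~Badreddine and L.~Rifford, \emph{Measure contraction properties for two-step
analytic sub-Riemannian structures and Lipschitz Carnot groups}, Ann. Inst.
Fourier 70 (2020), 2303--2330.

\bibitem{BMR}
D.~Barilari, A.~Mondino, and L.~Rizzi, \emph{Unified synthetic Ricci curvature
lower bounds for Riemannian and sub-Riemannian structures}, arXiv:2211.07762.

\bibitem{BGKT}
F.~Baudoin, E.~Grong, K.~Kuwada, and A.~Thalmaier, \emph{Sub-Laplacian
comparison theorems on totally geodesic Riemannian foliations},
arXiv:1706.08489.

\bibitem{BGRV}
F.~Baudoin, E.~Grong, L.~Rizzi, and S.~Vega-Molino, \emph{Comparison theorems
on H-type sub-Riemannian manifolds}, arXiv:1909.03532.

\bibitem{BJT}
F.~Baudoin, J.~Junn\'e, and D.~Tewodrose, \emph{Asymptotic mean value Laplacian
on equiregular sub-Riemannian manifolds}, arXiv:2609.02710.

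\bibitem{BMRT}
S.~Borza, M.~Magnabosco, T.~Rossi, and K.~Tashiro, \emph{Measure contraction
property and curvature-dimension condition on sub-Finsler Heisenberg groups},
arXiv:2402.14779.

\bibitem{BorzaRizzi}
S.~Borza and L.~Rizzi, \emph{Failure of the measure contraction property via
quotients in higher-step sub-Riemannian structures}, arXiv:2505.09681.

\bibitem{BT}
S.~Borza and K.~Tashiro, \emph{Measure contraction property, curvature exponent
and geodesic dimension of sub-Finsler $\ell^p$-Heisenberg groups},
arXiv:2305.16722.

\bibitem{CLSW}
F.~H. Clarke, Yu.~S. Ledyaev, R.~J. Stern, and P.~R. Wolenski, \emph{Nonsmooth
analysis and control theory}, Springer, 1998.

\bibitem{Juillet}
N.~Juillet, \emph{Geometric inequalities and generalized Ricci bounds in the
Heisenberg group}, Int. Math. Res. Not. (2009), 2347--2373.

\bibitem{LeDonne}
E.~Le~Donne, \emph{Metric Lie groups. Carnot--Carath\'eodory spaces from the
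homogeneous viewpoint}, Springer, 2025.

\bibitem{LLP}
E.~Le~Donne, D.~Lu\v{c}i\'c, and E.~Pasqualetto, \emph{Universal infinitesimal
Hilbertianity of sub-Riemannian manifolds}, Potential Anal. 59 (2023).

\bibitem{Lee}
P.~W.~Y. Lee, \emph{On measure contraction property without Ricci curvature
lower bound}, Potential Anal. 44 (2016).

\bibitem{MR}
M.~Magnabosco and T.~Rossi, \emph{Failure of the curvature-dimension condition
in sub-Finsler manifolds}, arXiv:2307.01820.

\bibitem{MiR}
T.~Mietton and L.~Rizzi, \emph{Branching geodesics in sub-Riemannian geometry},
Geom. Funct. Anal. 30 (2020), 1139--1151.

\bibitem{Ohta}
S.-i. Ohta, \emph{On the measure contraction property of metric measure
spaces}, Comment. Math. Helv. 82 (2007), 805--828.

\bibitem{Rifford}
L.~Rifford, \emph{Ricci curvatures in Carnot groups}, Math. Control Relat.
Fields 3 (2013), 467--487.

\bibitem{RiffordSard}
L.~Rifford, \emph{Subdifferentials and minimizing Sard conjecture in
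sub-Riemannian geometry}, J. \'Ec. polytech. Math. 10 (2023).

\bibitem{RZ}
L.~Rizzi and Y.~Zhang, \emph{A two-step ideal sub-Riemannian structure with no
measure contraction properties}, arXiv:2609.29698.

\bibitem{Sturm}
K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math.
196 (2006), 133--177.

\end{thebibliography}

\end{document}
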